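\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remarks}[theorem]{Remarks}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title[Two-particle Lieb--Oxford constant]{The sharp two-particle Lieb--Oxford constant
for the planar Coulomb interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the best constant in the Lieb--Oxford inequality for two particles with
logarithmic repulsion in every dimension $d\ge2$, and we find all optimizers. For the Coulomb
interaction in the plane the constant is $\frac12+\frac14\log\frac\pi2$. We deduce the exact
first order behavior of the two-particle constant for the repulsion $|x|^{-s}$ as $s\to0$.
\end{abstract}

\maketitle

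\section{Introduction}

Let the positions of $N$ unit charges in $\R^d$ be distributed according to a probability
measure $P$, for instance $|\Psi|^2$ summed over spins. The single particle density $\rho$ is
the sum of the marginals of $P$. For a pair potential $w$, the indirect energy is the mean
repulsion less the classical self-energy of $\rho$,
\begin{equation}\label{ind}
E_w(P)=\int\sum_{i<j}w(|x_i-x_j|)\,dP-\frac12\iint w(|x-y|)\rho(x)\rho(y)\,dx\,dy .
\end{equation}
When $w(r)=r^{-s}$ with $0<s<d$, the Lieb--Oxford inequality reads
\begin{equation}\label{LOs}
E_w(P)\ge-\Lambda_N(s,d)\int\rho^{1+s/d}\,dx ,
\end{equation}
where $\Lambda_N(s,d)$ denotes the best constant for $N$ particles. For $w(r)=-\log r$, which
is the Coulomb potential when $d=2$, we write $E$ instead of $E_w$. The scale invariant
counterpart of \eqref{LOs} is then
\begin{equation}\label{LO0}
E(P)\ge-\frac1{2d}\int\rho\log\rho\,dx-c_N(d)\,N .
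\end{equation}
In \eqref{LO0} we always assume that $\rho\log\rho$ and $\rho\log(1+|x|)$ are integrable, and
$c_N(d)$ again denotes the best constant.

\bigskip
For $s=1$, $d=3$, inequality \eqref{LOs} with a constant independent of $N$ is due to Lieb
\cite{Li79}. Lieb and Oxford \cite{LiOx81} obtained the value $1.68$, and Lewin, Lieb and
Seiringer \cite{LLS22} obtained $1.58$. P\'alsson \cite{Pa26} has recently gone below
$\frac9{10}(4\pi/3)^{1/3}\approx1.4508$.

Exact constants have been known for one particle. The number $\Lambda_1(1,3)\approx1.092$ comes
from a Lane--Emden equation \cite{GBH80,LiOx81}. For $N=1$, \eqref{LO0} is the logarithmic
Hardy--Littlewood--Sobolev inequality of Carlen and Loss \cite{CaLo92} and Beckner \cite{Be93},
and
\begin{equation}\label{c1}
c_1(d)=\frac\kappa2+\frac1{2d}\log|\Sp^d|,\qquad
\kappa=\frac{\psi(d)-\psi(d/2)}2-\log2,\qquad \psi=\frac{\Gamma'}{\Gamma}.
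\end{equation}

With two particles, the density and the correlations have to be optimized together. Lieb and
Oxford took up this problem in 1981 and showed that $\Lambda_2(1,3)\ge1.234$. That number was
later used in the design of the SCAN density functional \cite{SRP15}, and it was raised
numerically to about $1.256$ in \cite{SVG16}. Rosenzweig \cite{Ro26} proved that
$\Lambda_N(s,d)$ is always attained and is strictly increasing in $N$, and he points out that
determining these constants remains an open problem. If one allows only two-particle Slater
determinants, the constant for $s=1$, $d=3$ drops back to $\Lambda_1(1,3)$ \cite{Li26}. We know
of no earlier exact value for arbitrary states with $N\ge2$ and $d\ge2$.

\bigskip
We solve the two-particle problem for the logarithmic potential.

\begin{theorem}\label{main}
Let $d\ge2$. Then
\begin{equation}\label{c2}
c_2(d)=\frac{\psi(d)-\psi(d/2)-\log2}{2}+\frac1{2d}\log\frac{|\Sp^d|}2 .
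\end{equation}
Equality holds in \eqref{LO0} with $N=2$ if and only if there are $a\in\R^d$ and $b>0$ such that
\begin{equation}\label{opt}
\rho(x)=\frac2{|\Sp^d|}\left(\frac{2b}{b^2+|x-a|^2}\right)^d
\quad\text{and}\quad
x_2=a-b^2\frac{x_1-a}{|x_1-a|^2}\quad P\text{-a.s.}
\end{equation}
\end{theorem}

\begin{theorem}\label{riesz}
Let $d\ge2$. As $s\downarrow0$,
\begin{equation}\label{exp}
\Lambda_2(s,d)=\tfrac12+c_2(d)\,s+o(s).
\end{equation}
\end{theorem}

\begin{remarks}
i) In the plane, $c_2(2)=\frac12+\frac14\log\frac\pi2\approx0.6129$, whereas
$c_1(2)=\frac14(1+\log\pi)\approx0.5362$.

ii) Under stereographic projection, \eqref{opt} becomes a uniformly distributed pair of
antipodal points of $\Sp^d$. The analogous state of three charges in the plane is not optimal;
see the Appendix.

iii) Theorem \ref{riesz} is not just a differentiation of \eqref{LOs} at $s=0$, because almost
optimal states might spread over many length scales as $s\to0$.

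iv) The proof of Theorem \ref{main} uses conformal invariance. It does not determine the three
dimensional Coulomb constant $\Lambda_2(1,3)$, which remains unknown.
\end{remarks}

\section{Proof of (\ref{c2})}

Integrals over $\Sp^d$ are taken with respect to the uniform probability measure. The number
$\kappa$ in \eqref{c1} is the mean of $-\log|\xi-\eta|$ over $\eta$, since $|\xi-\eta|^2/4$ has
the Beta$(\frac d2,\frac d2)$ distribution. Let $K$ be the operator with kernel
$$
k(\xi,\eta)=-\log|\xi-\eta|-\kappa .
$$
It annihilates constants. On spherical harmonics of degree $\ell\ge1$ it has the positive
eigenvalue $\Gamma(d)\Gamma(\ell)/(2\Gamma(\ell+d))$, which is $1/(2d)$ for $\ell=1$; see
\cite{Be93}. For a probability density $f$ on $\Sp^d$ put
$$
S(f)=\int f\log f,\qquad I(f)=\int f\,Kf .
$$
The inequality $\int fu\le S(f)+\log\int e^u$ and the integrability of $|\xi-\eta|^{-1}$ give
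\begin{equation}\label{pot}
\sup_\xi\int\log_+\frac1{|\xi-\eta|}\,f(\eta)\,d\eta\le S(f)+C .
\end{equation}
In particular $Kf$ is bounded if $S(f)$ is finite. The theorem of \cite{CaLo92,Be93} states that
\begin{equation}\label{hls}
d\,I(f)\le S(f).
\end{equation}
We call $f$ \emph{centered} if $S(f)<\infty$ and $\int\xi f(\xi)\,d\xi=0$. For such densities
\eqref{hls} improves by a factor of two.

\begin{lemma}\label{CY}
If $d\ge2$ and $f$ is centered, then $2d\,I(f)\le S(f)$, with equality only for $f=1$.
\end{lemma}

This is an entropy form of an inequality conjectured by Chang and Yang \cite{ChYa87}, following
Aubin \cite{Au79}, and we claim no priority for it. For $d=2$ the conjecture was proved by Gui
and Moradifam \cite{GuMo18}. We shall use their result in the following form:
\begin{quote}
(GM) \emph{For $\frac12\le t<1$, every smooth solution of
$\frac t2\Delta u+e^u/\int e^u-1=0$ on $\Sp^2$ is constant.}
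\end{quote}
Axially symmetric cases in higher dimensions are treated in \cite{GHX22}. We understand that
Gui, Li, Wei and Ye have announced the general case $d\ge3$, by means of a rigidity theorem for
stable critical points. Since we need the constraint on $f$ itself, together with the case of
equality, we include a proof. It also rests on stability, and it uses the identities of Kazdan
and Warner \cite{KaWa74} and a second variation argument of the type introduced by Frank and Lieb
\cite{FrLi12}.

\begin{proof}
Put $J_\alpha=S-\alpha d\,I$. We show that $J_\alpha$ has a minimizer among centered densities
for $1<\alpha<2$, and that for $1<\alpha\le2$ every minimizer equals $1$. Letting
$\alpha\uparrow2$ then gives $J_2\ge0$, and the statement for $\alpha=2$ settles the case of
equality.

\smallskip
\emph{Existence.} Choose $0<\delta<2-\alpha$. For $e\in\Sp^d$ let $f_e$ be the restriction of
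$f$ to the cap $U_e=\{\xi\cdot e\ge1-\delta\}$, and let $\mu_e=\int f_e$. Since $f$ is centered,
$(1-\delta)\mu_e\le1-\mu_e$, that is, $\mu_e\le1/(2-\delta)$. By \eqref{hls},
$$
d\iint k\,f_ef_e\le\mu_e\int f_e\log\frac{f_e}{\mu_e}\le\frac1{2-\delta}\int_{U_e}f\log_+f+1 .
$$
Integrate over $e$ and divide by the measure of a cap. On the left, $k$ is then multiplied by a
Lipschitz function of $(\xi,\eta)$ that equals $1$ on the diagonal. This changes $k$ only by a
bounded kernel, so
$$
d\,I(f)\le\frac{S(f)}{2-\delta}+C_\delta .
$$
A minimizing sequence therefore has bounded entropy, and a subsequence converges weakly in $L^1$
to a centered density. The entropy is weakly lower semicontinuous. To pass to the limit in $I$,
write $k$ as a continuous kernel plus $r_\varepsilon=\log_+(\varepsilon/|\xi-\eta|)$, with
$\varepsilon<1$. By \eqref{pot}, for every $L>1$,
$$
\iint r_\varepsilon ff\le L^2\iint r_\varepsilon+2\,(S(f)+C)\,\frac{S(f)+1}{\log L}.
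$$
This is small, uniformly along the sequence, if we take $L$ large and then $\varepsilon$ small.
Hence $I$ converges, and the limit is a minimizer.

\smallskip
\emph{The Euler--Lagrange equation.} Let $f$ be a minimizer, with $1<\alpha\le2$. Since $I$ is
convex, $f$ also minimizes $S(g)-\int gu$ over centered $g$, where $u=2\alpha d\,Kf$ is bounded.
Let $\beta\in\R^{d+1}$ minimize $\int e^{u+\beta\cdot\xi}$. The probability density $g_0$
proportional to $e^{u+\beta\cdot\xi}$ is centered, and on centered densities $S(g)-\int gu$
differs from $\int g\log(g/g_0)$ by a constant. Thus $f=g_0$, that is,
\begin{equation}\label{EL}
\log f=2\alpha d\,Kf+\beta\cdot\xi+\text{const}.
\end{equation}
As $K$ maps $L^\infty$ into $C^1$ and commutes with rotations, $f$ is smooth and positive.

For a smooth tangent vector field $Y$ set
$$
T_Y(\xi,\eta)=Y(\xi)\cdot\nabla_\xi k+Y(\eta)\cdot\nabla_\eta k
=-\frac{(Y(\xi)-Y(\eta))\cdot(\xi-\eta)}{|\xi-\eta|^2}.
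$$
Integrating the gradient of \eqref{EL} against $fY$ gives
\begin{equation}\label{vir}
-\int f\dv Y=\alpha d\iint T_Y\,ff+\int f\,\beta\cdot Y .
\end{equation}
For a unit vector $e$ let $z=e\cdot\xi$, $z'=e\cdot\eta$ and $X=e-z\xi$. One computes
\begin{equation}\label{T}
\begin{aligned}
\dv X&=-d\,z, & T_X&=\frac{z+z'}2,\\
\dv(zX)&=1-(d+1)z^2,\quad & T_{zX}&=\frac{z^2+z'^2}2-\frac{(z-z')^2}{|\xi-\eta|^2}.
\end{aligned}
\end{equation}
Choose $e$ with $\beta=|\beta|e$ and take $Y=X$ in \eqref{vir}. Since $f$ is centered, this
gives $|\beta|\int f(1-z^2)=0$. Hence $\beta=0$.

If $d=2$, then $-\Delta Kf=\frac12(f-1)$. So $\log f$ solves the equation in (GM) with
$t=1/\alpha$, and $f=1$.

\smallskip
\emph{Rigidity for $d\ge3$.} Suppose that $f\ne1$. Let $m$ be the largest eigenvalue of the
matrix $\int f\,\xi\otimes\xi$, and let $e$ be a corresponding unit eigenvector. Then
$$
\frac1{d+1}\le m<1,\qquad \int fz^2=m,\qquad\int fz\,\xi=me .
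$$
The second variation
$$
Q(g,g')=\int\frac{gg'}f-2\alpha d\int g\,Kg'
$$
satisfies $Q(g,g)\ge0$ for every smooth $g$ with $\int g=0$ and $\int g\,\xi=0$. Let
$h=-\dv(fX)$, so that $\int h=0$ and $\int h\,\xi=\int fX=(1-m)e$. An integration by parts and
\eqref{T} give $Kh=\frac z2-X\cdot\nabla Kf$, and therefore, by \eqref{EL},
$$
\frac hf-2\alpha d\,Kh=d(1-\alpha)z .
$$
Thus $Q(h,fz)=d(1-\alpha)m$ and $Q(h,h)=d(1-\alpha)(1-m)$.

Write $fz=(d+1)mz+q$. The function $q$ is orthogonal to the harmonics of degree at most one, and
$q\ne0$ because $f$ is not constant. Hence $\int q\,Kq>0$, and
$$
Q(fz,fz)<m-\alpha(d+1)m^2 .
$$
The variation $g=fz-\frac m{1-m}h$ is admissible, so
\begin{align*}
0\le Q(g,g)&<m-\alpha(d+1)m^2+d(\alpha-1)\frac{m^2}{1-m}\\
&=\frac{m\,\bigl((d+1)m-1\bigr)(\alpha m-1)}{1-m}.
\end{align*}
It follows that $m>1/\alpha\ge1/2$.

On the other hand, \eqref{vir} with $Y=zX$ reads
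$$
(d+1)m-1=\alpha d\,(m-A),\qquad A=\iint\frac{(z-z')^2}{|\xi-\eta|^2}\,ff .
$$
Using $|\xi-\eta|^2=2-2\,\xi\cdot\eta$ and the centering, we find
$$
\iint(z-z')^2ff=2m,\qquad\iint(z-z')^2|\xi-\eta|^2ff=4m+4m^2 .
$$
Schwarz's inequality gives $A\ge m/(1+m)$. Since $\alpha\le2$, we obtain
$((d+1)m-1)(1+m)\le2d\,m^2$, which is the same as
$$
(1-m)\bigl(1-(d-1)m\bigr)\ge0 .
$$
Hence $m\le1/(d-1)\le1/2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For any $N$, the quantity
$$
F(P)=E(P)+\frac1{2d}\int\rho\log\rho
$$
is invariant under translations and dilations. We lift it to the sphere by setting
$$
\xi(x)=\frac{(2x,\,1-|x|^2)}{1+|x|^2},\qquad j(x)=\frac2{1+|x|^2},\qquad
\rho(x)=\frac N{|\Sp^d|}\,f(\xi(x))\,j(x)^d .
$$
Then $f$ is a probability density of finite entropy, and
$|\xi(x)-\xi(y)|^2=j(x)j(y)|x-y|^2$. The factors $j$ contribute multiples of $\int\rho\log j$ to
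the three terms of $F$, with coefficients $\frac{N-1}2$, $-\frac N2$ and $\frac12$. These add up
to zero. With $\xi_i=\xi(x_i)$, what remains is
\begin{equation}\label{lift}
\begin{aligned}
F(P)={}&\int\sum_{i<l}\log\frac1{|\xi_i-\xi_l|}\,dP-\frac{N^2}2\bigl(\kappa+I(f)\bigr)\\
&+\frac N{2d}\Bigl(S(f)+\log\frac N{|\Sp^d|}\Bigr).
\end{aligned}
\end{equation}

We use the invariance to center $f$, as in Hersch's argument \cite{He70}. Consider
$$
\Phi(a,b)=\int\rho(x)\log\Bigl(b+\frac{|x-a|^2}b\Bigr)dx,\qquad a\in\R^d,\ b>0 .
$$
The logarithm is bounded below by each of $\log b$, $\log|x-a|$ and $2\log|x-a|-\log b$. Since
$\rho\log\rho$ is integrable, $\int\rho\log|x-a|\,dx$ is bounded below and tends to infinity
with $|a|$. So $\Phi$ has a minimum, and after a translation and a dilation of $P$ it lies at
$(0,1)$. The equation $\nabla\Phi(0,1)=0$ says that $\int\rho(x)\xi(x)\,dx=0$. Thus we may
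assume that $f$ is centered.

Now let $N=2$, and let $c$ be the right side of \eqref{c2}. Then \eqref{lift} becomes
$$
F(P)+2c=\int\log\frac2{|\xi_1-\xi_2|}\,dP+\frac1d\bigl(S(f)-2d\,I(f)\bigr).
$$
The first term is nonnegative and vanishes exactly when $\xi_2=-\xi_1$ almost surely. By Lemma
\ref{CY} the second is nonnegative and vanishes exactly when $f=1$. Both vanish for a uniformly
distributed antipodal pair, so $c_2(d)=c$. The antipodal map corresponds to $x\mapsto-x/|x|^2$,
and undoing the translation and the dilation gives \eqref{opt}.
\end{proof}

Jensen's inequality gives $\kappa>-\frac12\log2$. Therefore, for $d\ge2$,
\begin{equation}\label{c1c2}
c_2(d)-c_1(d)=\frac{\kappa+\log2}2-\frac{\log2}{2d}>0 .
\end{equation}

\section{Proof of (\ref{exp})}

We write $r^{-s}$ as an average of screened logarithms, in the spirit of Fefferman and de la
Llave \cite{FeLl86}, using random tilings as in Graf and Schenker \cite{GrSc95}. Tile $\R^d$ by
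a grid of cubes of side $R$, rotated and translated uniformly at random. Let $\chi(|x-y|/R)$ be
the probability that $x$ and $y$ lie in the same cube. The function $\chi$ is Lipschitz,
$\chi(0)=1$, and $\chi$ vanishes beyond $\sqrt d$. Set
$$
w_b(r)=\int_0^b\chi(r/R)\,\frac{dR}R,\qquad w=w_1,\qquad
\lambda=\int_0^\infty\bigl(\chi(t)-\mathbf 1_{t<1}\bigr)\frac{dt}t .
$$
The kernel $w(|x-y|)$ is nonnegative and positive definite, and
\begin{equation}\label{w}
\int w(|x|)\,dx=\frac1d,\qquad|w'(r)|\le\frac1r,\qquad|w(r)+\log r-\lambda|\le Cr .
\end{equation}
In this section $C$ depends only on $d$. By Fubini's theorem,
\begin{equation}\label{mix}
s^2\int_0^\infty w_b(r)\,\frac{db}{b^{1+s}}=\frac{A_s}{r^s},\qquad
A_s=s\int_0^\infty\chi(t)t^{s-1}dt=1+\lambda s+O(s^2).
\end{equation}

By a \emph{state} $G$ we now mean a random configuration of at most two points whose density
$\rho$ satisfies $\int\rho\log_+\rho<\infty$. We write $n=\int\rho\le2$ and define $E_w(G)$ as
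in \eqref{ind}. The restriction of $G$ to a set is obtained by deleting the points outside it.
Put
$$
B(G)=E_w(G)+\frac1{2d}\int\rho\log_+\rho+\gamma n,\qquad\gamma=c_2(d)+\frac\lambda2 .
$$
We need two properties of $B$.

First, suppose that $G$ always has exactly one point, or always exactly two, and that they lie
in a fixed set of diameter $r$. By \eqref{w}, $E_w(G)\ge E(G)-\lambda n/2-Cr$. Hence
\eqref{c1}, Theorem \ref{main} and \eqref{c1c2} give
\begin{equation}\label{small}
B(G)\ge-Cr .
\end{equation}

Second, for a finite convex combination $G=\sum p_iG_i$,
\begin{equation}\label{conc}
B(G)\ge\sum p_iB(G_i)+\frac1d\sum p_i\log p_i .
\end{equation}
Indeed, $E_w$ is concave because $w$ is positive definite, and
$\rho\log_+\rho\ge\sum p_i\rho_i(\log_+\rho_i+\log p_i)$.

\begin{lemma}\label{screen}
For every $\varepsilon>0$ there are $T>1$ and $C_\varepsilon$ such that, for all states,
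$$
B(G)\ge-\varepsilon n-C_\varepsilon\int_{\rho\le T}\rho .
$$
\end{lemma}

\begin{proof}
We first prove the rough bound
\begin{equation}\label{rough}
B(G)\ge-Cn .
\end{equation}
Since $0\le(1-\chi)w\le C$, replacing $w$ by $\chi w$ costs at most $Cn^2\le2Cn$. The functional
then becomes the average, over grids of side $1$, of the sum of $B$ over the restrictions of $G$
to the cubes. So we may assume that $G$ lives in a unit cube. If $n>1$, decompose $G$ according
to the number of points and use \eqref{conc} and \eqref{small}. If $0<n\le1$, drop the repulsion
and apply \eqref{LO0} with $N=1$ to $\rho/n$. This gives
$$
E_w(G)\ge-\frac n{2d}\int\rho\log\frac\rho n-Cn^2\ge-\frac1{2d}\int\rho\log_+\rho-Cn ,
$$
and \eqref{rough} follows.

Let $n_Q$ be the number of points in a cube $Q$, and let $V(R)$ be the average of
$\sum_Q\Var n_Q$ over grids of side $R$. The indirect energy for the potential $\chi(\cdot/R)$
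equals $\frac12(V(R)-n)$. Let $0<b<1$ and $T=b^{-d}$. By scaling, \eqref{rough} gives
$E_{w_b}(G)\ge-\frac1{2d}\int\rho\log_+(\rho/T)-Cn$. Adding the scales $b<R<1$, we get
\begin{equation}\label{var}
B(G)\ge\frac12\int_b^1V(R)\,\frac{dR}R-C_0n-\frac12\log\frac1b\int_{\rho\le T}\rho ,
\end{equation}
where $C_0$ depends only on $d$. Fix $0<\delta<1/8$, and take $b$ so small that
$\frac\delta4\log\frac1b\ge C_0$. If $V(R)\ge\delta n$ for all $R\in[b,\sqrt b]$, then the lemma
follows from \eqref{var}.

Otherwise there is a grid of side $R\le\sqrt b$ with $\sum_Q\Var n_Q<\delta n$. Let
$\nu=(n_Q)_Q$, and let $\nu'$ be an independent copy. As these vectors have integer entries,
$$
\mathbb P(\nu\ne\nu')\le\mathbb E|\nu-\nu'|^2<2\delta n .
$$
Hence there is a deterministic $\nu^0$ with $\tau=\mathbb P(\nu\ne\nu^0)<2\delta n\le4\delta$.
We have $\nu^0\ne0$, since otherwise $n\le2\tau<n$. In particular $n\ge1-\tau\ge\frac12$.

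Let $G_0$ be $G$ conditioned on $\nu=\nu^0$. We claim that $B(G_0)\ge-C\sqrt R$. If $G_0$ has one
point, or two points in cubes at distance at most $\sqrt R$, this is \eqref{small}. In the
remaining case there is one point in each of two cubes $Q,Q'$ at distance more than $\sqrt R$.
By \eqref{w}, the oscillation of $w(|x-y|)$ on $Q\times Q'$ is at most $C\sqrt R$. Up to this
error, $B(G_0)$ is the sum of $B$ over the two restrictions, and \eqref{small} applies to each.
This proves the claim.

Now \eqref{conc}, with \eqref{rough} on the event $\nu\ne\nu^0$, gives
$$
B(G)\ge-Cb^{1/4}-C\delta\log\frac1\delta .
$$
This is at least $-\varepsilon/2\ge-\varepsilon n$ if first $\delta$ and then $b$ are chosen
small enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{riesz}]
Let $P$ be a two-particle distribution with $\rho\in L^{1+s/d}$, and let $0<\varepsilon<1$. Let
$G$ be its restriction to $\{\rho>\varepsilon\}$. Since $w\ge0$ and $\int w\le1$, Young's
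inequality gives
$$
E_w(P)\ge E_w(G)-\varepsilon\int_{\rho>\varepsilon}\rho-\int_{\rho\le\varepsilon}\rho^2 .
$$
Apply Lemma \ref{screen} to $G$, and use $\rho\le\rho^2/\varepsilon$ on
$\{\varepsilon<\rho\le T\}$. After a dilation we obtain, for every $b>0$,
$$
E_{w_b}(P)\ge-\frac1{2d}\int\rho\log_+(b^d\rho)-(\gamma+2\varepsilon)\int_{b^d\rho>1}\rho
-C'_\varepsilon\int_{b^d\rho\le T}b^d\rho^2 .
$$
We integrate this against $s^2b^{-1-s}db$. By \eqref{mix},
$$
A_s\,E_{r^{-s}}(P)\ge-\Bigl(\frac12+(\gamma+2\varepsilon)s
+C'_\varepsilon\frac{T^{1-s/d}}{d-s}\,s^2\Bigr)\int\rho^{1+s/d}.
$$
The constants do not depend on $P$ or $s$. Dividing by $A_s=1+\lambda s+O(s^2)$ and using
$\gamma-\lambda/2=c_2(d)$, we find
$$
\limsup_{s\downarrow0}\frac{\Lambda_2(s,d)-\frac12}s\le c_2(d)+2\varepsilon .
$$
For the opposite bound, take the state \eqref{opt}. By dominated convergence,
$$
E_{r^{-s}}(P)=-1+sE(P)+o(s),\qquad\int\rho^{1+s/d}=2+\frac sd\int\rho\log\rho+o(s).
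$$
Hence $\Lambda_2(s,d)\ge\frac12-\frac s2F(P)+o(s)=\frac12+c_2(d)s+o(s)$.
\end{proof}

\section{Appendix}

Theorem \ref{main} might suggest that $c_N(d)$ is always attained by rotating at random a
configuration of least energy on $\Sp^d$. We show that this fails for three charges in the
plane.

Three points of $\Sp^2$ have the least logarithmic energy when they form an equilateral triangle
on a great circle. Let $P_0$ be the rotation invariant distribution of such triangles. Let
$Y(\xi)=\frac12(3(e\cdot\xi)^2-1)$, and for small $t$ put
$$
P_t=\Bigl(1+\frac{4t}3\sum_{i=1}^3Y(\xi_i)\Bigr)P_0 .
$$
The repulsion on the sphere equals $-\frac32\log3$ for every $t$. Under $P_0$, the conditional
mean of $Y(\xi_2)$ given $\xi_1$ is $-\frac18Y(\xi_1)$, because the second Legendre polynomial
equals $-\frac18$ at $-\frac12$. Each marginal of $P_t$ is therefore $f=1+tY$. Since
$$
\int Y^2=\frac15,\qquad\int Y^3=\frac2{35},\qquad KY=\frac Y{12},
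$$
we have $I(f)=t^2/60$ and $S(f)=t^2/10-t^3/105+O(t^4)$. Transferring $P_t$ to the plane and
using \eqref{lift}, we get
$$
F(P_t)-F(P_0)=\frac34S(f)-\frac92I(f)=-\frac{t^3}{140}+O(t^4).
$$
This is negative for small $t>0$. Thus $P_0$ is not optimal, and
$$
c_3(2)>-\frac13F(P_0)=\frac34+\frac14\log\frac{3\pi}{16}\approx0.6177 .
$$

\end{document}
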